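\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem{expl}[defi]{Example}
\newtheorem*{conv}{Convention}
\newtheorem*{plan}{Organization of the paper}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

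\title{A short proof of a corrected delooping theorem\\ for high-dimensional string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducoulombier stated a delooping, in terms of $k$-fold bimodules, of the space of string links modulo immersions from $\sqcup_i\R^{d_i}$ to $\R^n$. We show that, with his definitions, the statement already fails for two strands. We repair it by restricting the left operations of a $k$-fold bimodule. We prove the repaired statement under the original hypothesis $d_i+3\le n$, as well as its version for polynomial approximations. The delooping map is evaluation at the centre of a cube, and it only has to be checked on free bimodules. For one strand the statement is unchanged, and we obtain a short proof of the theorem of Ducoulombier and Turchin.
\end{abstract}

\tableofcontents

\section*{Introduction}

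Fix integers $1\le d_1\le\cdots\le d_k<n$ and put $d=d_1$ and $W=\coprod_i\R^{d_i}$. Let $\iota:W\to\R^n$ place the components as parallel affine subspaces, at distinct heights in the last coordinate. We write $Emb_c$ and $Imm_c$ for spaces of smooth embeddings and immersions which are standard outside a bounded set. This paper deloops the space of string links modulo immersions
\begin{equation}\label{eq:L}
\cL(d_1,\ldots,d_k\,;\,n)=hofib_\iota\big(Emb_c(W;\R^n)\longrightarrow Imm_c(W;\R^n)\big).
\end{equation}

For one strand and $d+3\le n$, the work of Arone--Turchin \cite{AT} and Ducoulombier--Turchin \cite{DT} gives a delooping by bimodules over the little cubes operad:
\begin{equation}\label{eq:DT}
\cL(d\,;\,n)\simeq\Omega^dBimod^h_{\cC_d}(\cC_d\,;\,\cC_n).
\end{equation}
The case $d=1$ goes back to \cite{DH12,Tu}, and a related $(d+1)$-fold delooping is due to Boavida de Brito and Weiss \cite{BW18}. The proof in \cite{DT} compares two towers built from Boardman--Vogt resolutions. De Leger \cite{DL} has recently given another argument, through a cofinality theorem for polynomial $2$-monads.

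For several strands, the case where all $d_i=1$ is treated by Dwyer and Hess \cite{DH15}. For general dimensions, Ducoulombier introduces $k$-fold bimodules. His main theorem \cite[Theorem A]{Du} asserts that
\begin{equation}\label{eq:claim}
\cL(d_1,\ldots,d_k\,;\,n)\simeq\Omega^d\,\mathbb{F}'_{\vec O}(\cR^k_n)\qquad\text{if }d_k+3\le n.
\end{equation}
Here $\mathbb{F}'_{\vec O}(\cR_n^k)$ is a limit of derived mapping spaces, which reduces to $Bimod^h_{\vec O}(\OO^+;\cR^k_n)$ when the dimensions agree. We do not prove (\ref{eq:claim}) as printed, because it is false.

\begin{thmA}[Theorem \ref{thm:false}]
With the definitions of \cite{Du}, the right-hand side of (\ref{eq:claim}) is equivalent to $\prod_i\cL(d_i\,;\,n)$. For $k=2$, $d_1=d_2=2$ and $n=5$ it has at most four components, whereas the left-hand side has infinitely many.
\end{thmA}

The left operations of a $k$-fold bimodule involve two kinds of cubes. \emph{Axial} cubes are shared by all strands and are centred on the axis $\R^d$. \emph{Private} cubes belong to one strand. Private cubes are so unconstrained that the source $\OO^+$ is freely generated by its one-strand parts, and maps out of it cannot detect linking. The repair is to \emph{require private cubes to avoid the axis}. We call the resulting objects axial bimodules and denote their category by $Bimod_P$. We keep the source and target of \cite{Du}:
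\[
\OO(n_1,\ldots,n_k)=\textstyle\prod_i\cC_{d_i}(n_i)\qquad\text{and}\qquad\cR^k_n(n_1,\ldots,n_k)=\cR_n(n_1+\cdots+n_k),
\]
where $\cR_n$ is the little rectangles operad. The symbol $T_{\vec r}$ denotes polynomial approximation on $\cL$ and truncation on modules.

\begin{thmB}[Theorem \ref{thm:main}]
For every $\vec r\in(\mathbb N\cup\{\infty\})^k$, one has
\[
T_{\vec r}\,\cL(d_1,\ldots,d_k\,;\,n)\simeq\Omega^d\,T_{\vec r}\,Bimod^h_P(\OO\,;\,\cR^k_n).
\]
If $d_i+3\le n$ for all $i$, then $\cL(d_1,\ldots,d_k\,;\,n)\simeq\Omega^dBimod^h_P(\OO\,;\,\cR^k_n)$.
\end{thmB}

The hypotheses and the number of loops are those of (\ref{eq:claim}), and one mapping space suffices even for unequal dimensions. For $k=1$, axial bimodules are ordinary bimodules, and Theorem B is (\ref{eq:claim}), that is, (\ref{eq:DT}). For equal dimensions, the formula of \cite{Du} becomes true in its own category once $\OO^+$ is replaced by a subobject (Corollary \ref{cor:equal}). As in \cite{Du}, the proof has two steps.

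\subsubsection*{First step: From string links to infinitesimal bimodules}

\begin{thmC}[Theorem \ref{thm:calc}]
For every $\vec r$, one has $T_{\vec r}\,\cL(d_1,\ldots,d_k\,;\,n)\simeq T_{\vec r}\,Ibimod^h(\OO\,;\,\cR_n^k)$.
\end{thmC}

This is \cite[Theorem B]{Du}, which the error does not affect. We give a direct proof, by the method of Arone--Turchin \cite{AT} and Boavida de Brito--Weiss \cite{BW13}: resolve the source by representable presheaves.

\subsubsection*{Second step: Evaluation at the centre}

Let $Q$ be the operad of all configurations of axial and private cubes. It acts on $\OO$ and on $\cR_n^k$.

\begin{thmD}[Theorem \ref{thm:deloop}]
If $M$ is a $Q$-algebra with $M(\emptyset)\simeq\ast$, then for every $\vec r$
\[
T_{\vec r}\,Ibimod^h(\OO\,;\,M)\simeq\Omega^d\,T_{\vec r}\,Bimod^h_P(\OO\,;\,M).
\]
\end{thmD}

We model a $d$-fold loop of bimodule maps by a family $(g_p)$ indexed by the points $p$ of the unit cube, where $p$ is rescaled on entering a little cube. The map $g_0$ at the centre is then a map of infinitesimal bimodules. When the source is free, $g\mapsto g_0$ is an equivalence, because the origin lies in at most one cube of a configuration. A free resolution of $\OO$ gives the theorem. The argument uses no trees, compactified configuration spaces, coherence conditions or induction on arity.

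For equal dimensions, Theorem D is a form of Lurie's delooping of $E_d$-module maps through centralizers \cite[\S5.3]{Lu}, which Krannich and Kupers applied to embedding calculus \cite{KK}. We do not use that theory. The idea of reducing to free algebras and sorting configurations by what lies at the origin comes from the computation of the cotangent complex of an $E_d$-algebra by Francis \cite{Fr}; see also \cite[Theorem 7.3.5.1]{Lu}. The rescaling of $p$ is the collapse map by which little cubes act on loop spaces \cite{May}. Lemma \ref{l:env} adapts a standard argument from factorization homology \cite[\S5.5]{Lu}. The only deep input to Theorem B is the convergence theorem of Goodwillie, Klein and Weiss, on which \cite{Du} also relies.

\begin{plan}
Section \ref{s:back} contains the definitions and three standard tools. Sections \ref{s:calc} and \ref{s:deloop} prove \textbf{Theorem C} and \textbf{Theorem D}, independently of each other. Section \ref{s:app} deduces \textbf{Theorem B} and proves \textbf{Theorem A}.
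\end{plan}

\begin{conv}
Spaces are compactly generated. An equivalence is a weak homotopy equivalence, taken aritywise for modules. We put $I=[-1,1]$, write $|w|$ for the sup norm, and embed $\R^d\subset\R^{d_i}\subset\R^n$ by the first coordinates. The spaces $Emb_c$ and $Imm_c$ are topologized as the unions over $R$ of the spaces of maps which are standard on $\{|w|\ge R\}$, each with its weak $C^\infty$-topology. In Sections \ref{s:back}--\ref{s:deloop}, the vector $\vec r\in(\mathbb N\cup\{\infty\})^k$ is fixed and all modules are $\vec r$-truncated, so we omit $T_{\vec r}$ from their mapping spaces.
\end{conv}

\section{Background and definitions}\label{s:back}

\subsection{Axial bimodules and infinitesimal bimodules}

A \emph{cube} in $\R^e$ is a map $c(t)=at+b$ with size $a>0$ and centre $b$. We identify it with the \emph{open} set $c(\mathring I^e)$. A \emph{coloured set} is a finite set $S=S_1\sqcup\cdots\sqcup S_k$.

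\begin{defi}\textbf{Right modules}

\noindent For coloured sets $S$ and $T$, let $h_T(S)$ be the space of configurations of disjoint cubes indexed by $S$, those of colour $i$ lying in $T_i\times I^{d_i}$. These are the spaces of morphisms $S\to T$ of a topological category. A \emph{right module} is a continuous presheaf on the full subcategory where $|S_i|\le r_i$ for all $i$. Each $h_T$ restricts to a right module, whatever the size of $T$. Right modules form a symmetric monoidal category under
\[
(M\otimes N)(S)=\coprod_{S=S'\sqcup S''}M(S')\times N(S'').
\]
\end{defi}

\begin{defi}\textbf{The operads $Q$ and $P$ and the monoid $E$}

\noindent Let $J$ be a finite set. A point $x\in Q(J)(S)$ consists of
\begin{itemize}
\item[$\blacktriangleright$] \emph{axial} cubes $(x_j)_{j\in J}\in\cC_d(J)$, each regarded as a cube in every $I^{d_i}$ by the same formula $at+b$;
\item[$\blacktriangleright$] a \emph{private} cube in $I^{d_i}$ for every $i$ and every $s\in S_i$.
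\end{itemize}
In each $I^{d_i}$ the cubes must be disjoint. Insertion into private cubes makes $Q(J)$ a right module, and insertion into axial cubes makes $Q$ an operad in right modules. Note that $Q(\emptyset)=\OO$, so $\OO$ is the initial $Q$-algebra.

Let $P\subset Q$ consist of the configurations whose private cubes are disjoint from the axis $\R^d$. It is a suboperad, since the affine maps $x_j$ preserve the axis. Let $E\subset Q(1)$ be the submonoid where the axial cube, called the \emph{hole}, is centred at the origin.
\end{defi}

\begin{defi}\textbf{Axial and infinitesimal bimodules}

\noindent An \emph{axial bimodule} is a $P$-algebra in right modules. Thus it is a right module $M$ with operations
\[
x(a_j)_{j\in J}\in M\big(S\sqcup\textstyle\coprod_jS^j\big)\qquad\text{for }x\in P(J)(S)\text{ and }a_j\in M(S^j).
\]
Axial bimodules are the algebras over a coloured topological operad. They therefore carry the projective model structure \cite{BM}, with aritywise equivalences and fibrations, and this defines $Bimod_P^h$. An \emph{infinitesimal bimodule} is an $E$-module in right modules.
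\end{defi}

If all $d_i=d$, then $P$ has no private cubes and $P=\cC_d$. In particular, for $k=1$ an axial bimodule is a $\cC_d$-bimodule.

\begin{expl}\label{ex:R}\textbf{The $Q$-algebra $\cR_n^k$}

\noindent Fix $m$ with $d_k\le m<n$. The choice in \cite{Du} is $m=d_k$, and our results hold for every choice. For a cube $c(t)=at+b$, define $\hat c(u,v)=(au+b,v)$ on $\R^m\times\R^{n-m}$. Let $\sigma_i$ be the increasing affine change of the last coordinate which takes $I^n$ to the $i$-th of $k$ equal slabs. It commutes with every $\hat c$. We take $\iota$ to be $\sigma_i$ on $\R^{d_i}$.

Let $\cR_n^k(S)=\cR_n(S)$ be the space of configurations of disjoint rectangles in $I^n$, a rectangle being an affine map with positive diagonal linear part. A cube $c$ acts on the right by precomposition with $\hat c$. The configuration $x(a_j)_j$ consists of the rectangles of $a_j$ postcomposed with $\hat x_j$, together with $\sigma_i\hat c$ for each private cube $c$ of $x$ of colour $i$. These are the operations of \cite[Examples 2.6 and 4.7]{Du}.
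\end{expl}

\subsection{Three tools}

\begin{lmm}[Shrinking]
Suppose that $X\subset C\times(0,\infty)^l$ is stable under decreasing the last $l$ coordinates and contains the graph of a continuous map $\varepsilon:C\to(0,\infty)^l$. Then $X\to C$ is a fibrewise homotopy equivalence.
\end{lmm}

\begin{proof}
Move $a\in(0,\infty)^l$ linearly to the coordinatewise minimum of $a$ and $\varepsilon$, and then to $\varepsilon$.
\end{proof}

We use this to replace configurations of cubes by their configurations of centres. The last coordinates are the sizes, and $\varepsilon$ is a small multiple of the least distance from the centres to each other and to the sets they must avoid.

\begin{lmm}[Covering; a special case of {\cite[Theorem A.3.1]{Lu}}]\label{l:cover}
Let $j\mapsto C_j$ be a monotone map from a poset to the open subsets of a space $C$. Suppose that for every $c\in C$ the set $\{j\mid c\in C_j\}$ is nonempty and contains a lower bound for any two of its elements. Then $\hocolim_jC_j\to C$ is an equivalence.
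\end{lmm}

The third tool is the usual formula for derived maps between presheaves on a topological category $\Gamma$, computed on singular complexes:
\begin{equation}\label{eq:cobar}
\Gamma^h(N;M)=\holim_{[s]\in\Delta}\prod_{T_0,\ldots,T_s}Map\big(\Gamma(T_0,T_1)\times\cdots\times\Gamma(T_{s-1},T_s)\times N(T_s)\,;\,M(T_0)\big).
\end{equation}
It is homotopy invariant and takes homotopy colimits in $N$ to homotopy limits. It receives a natural map from the strict mapping space. By the Yoneda lemma, this map is an equivalence if $N=\coprod_TX_T\times\Gamma(-,T)$ with the $X_T$ CW complexes.

If $H$ is a monoid in right modules, then $H$-modules are the presheaves on the category $\Gamma_H$ with $\Gamma_H(S,T)=(H\otimes h_T)(S)$. We write $Mod_H^h=\Gamma_H^h$ and $Ibimod^h=Mod_E^h$. The $k$-fold infinitesimal bimodules of \cite{Du} are the $Q(1)$-modules. After shrinking, $E\subset Q(1)$ is the inclusion of a fibre of a bundle over $\mathring I^d$. So by (\ref{eq:cobar}) the two monoids give the same derived mapping spaces.

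\section{Manifold calculus and infinitesimal bimodules}\label{s:calc}

The result of this section is the following.

\begin{thm}\label{thm:calc}
One has $T_{\vec r}\,\cL(d_1,\ldots,d_k\,;\,n)\simeq Ibimod^h(\OO\,;\,\cR^k_n)$.
\end{thm}

We show that both sides are homotopy limits over the same poset of open subsets of $W$.

\subsection{The polynomial approximation}

\begin{defi}\textbf{The posets $\cJ$ and $\cO$}

\noindent An open set $U\subset W$ is \emph{standard} if it is the union of an \emph{end} $\{|w|>\rho\}$, with the same $\rho>0$ in all components, and of disjoint cubes $(c_t)_{t\in T}$ in $\{|w|<\rho\}$, with $|T_i|\le r_i$. Let $\cJ$ be the poset of standard sets. Embeddings between open subsets of $W$ are required to preserve colours and to be the identity outside a bounded set. Let $\cO\supset\cJ$ be the poset of images of standard sets under such embeddings. Define $\cL(U)$ as in (\ref{eq:L}), with $U$ in place of $W$. The polynomial approximation of \cite[Definition 3.5]{Du} is
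\[
T_{\vec r}\,\cL(d_1,\ldots,d_k\,;\,n)=\holim_{U\in\cO}\cL(U).
\]
\end{defi}

Consider a configuration of at most $r_i$ points in each $\R^{d_i}$. Small cubes around these points and a distant end form a standard set, which can be chosen inside any two members of $\cO$ containing the points. Writing $Conf(S;U)$ for colour-preserving configurations, Lemma \ref{l:cover} therefore gives
\begin{equation}\label{eq:conf}
\hocolim_{U\in\cJ}Conf(S;U)\xrightarrow{\ \simeq\ }\hocolim_{U\in\cO}Conf(S;U)\xrightarrow{\ \simeq\ }Conf(S;W)\qquad\text{if }|S_i|\le r_i.
\end{equation}

We also recall the homotopy type of $Emb_c(U;N)$ for $U\in\cO$, where $N$ is $\R^n$ or an open subset of $W$ with bounded complement. Restricting to smaller closed cubes and to a more distant end is an equivalence. In the colimit over ends, every compact family of embeddings is standard on the end, and every compact family of closed cubes misses it. So the end can be forgotten, and taking $1$-jets at the centres gives an equivalence with the space of injective $1$-jets at distinct points of $N$. The same holds for immersions, without distinctness. In particular, evaluation at the centres is an equivalence
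\begin{equation}\label{eq:LU}
\cL(U)\xrightarrow{\ \simeq\ }Conf(T;\R^n).
\end{equation}

\begin{lmm}\label{l:standard}
The restriction $\holim_{\cO}\cL\to\holim_{\cJ}\cL$ is an equivalence.
\end{lmm}

\begin{proof}
Let $\mathcal E$ be the topological category of members of $\cO$ and embeddings. If the cubes of $U_0\in\cO$ are indexed by $S$, then $\mathcal E(U_0,U)\simeq Conf(S;U)\times\prod_iGL_{d_i}^{S_i}$, naturally for inclusions of $U$. By (\ref{eq:conf}), the map
$\hocolim_{\cJ}\mathcal E(-,U)\to\hocolim_{\cO}\mathcal E(-,U)$
is an equivalence. Applying $\mathcal E^h(-;F)$ shows that $\holim_\cO F\to\holim_\cJ F$ is an equivalence for every presheaf $F$ on $\mathcal E$. Take $F=Emb_c(-;\R^n)$ and $F=Imm_c(-;\R^n)$, and pass to homotopy fibres.
\end{proof}

\subsection{Proof of Theorem \ref{thm:calc}}

Let $U=(\rho,(c_t)_{t\in T})$ be standard. A point of $\Gamma_E(S,T)=(E\otimes h_T)(S)$ consists of a hole of size $\lambda\le1$, some cubes around it, and some cubes inside unit cubes indexed by $T$. Dilate the cubes of the first kind by $R=\rho/\lambda$, and insert those of the second kind into the $c_t$. This identifies
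\[
\Gamma_E(S,T)=\big\{(R,z)\ \big|\ R\ge\rho,\ z\text{ a configuration of cubes indexed by }S\text{ in }U\cap\{|w|<R\}\big\}.
\]
An inclusion $U\subset U'$ gives the morphism $(\rho,(c_t))\in\Gamma_E(T,T')$, and composition with it is the inclusion $(R,z)\mapsto(R,z)$. We get a functor $\cJ\to\Gamma_E$, $U\mapsto T$, and compatible $E$-module maps
\[
\Gamma_E(-,T)\longrightarrow\OO,\qquad(R,z)\longmapsto z/R.
\]
In arity $S$ they factor through the space of all pairs $(R,z)$ with $z$ in $\{|w|<R\}$, which is $(0,\infty)\times\OO(S)$. Shrink, counting $1/R$ among the sizes. The inclusion of $\Gamma_E(S,T)$ in this space becomes $Conf(S;U)\subset Conf(S;W)$. By (\ref{eq:conf}), $\hocolim_\cJ\Gamma_E(-,T)\to\OO$ is an equivalence. Hence
\begin{equation}\label{eq:holimR}
Ibimod^h(\OO\,;\,\cR_n^k)\simeq\holim_{U\in\cJ}\cR_n(T).
\end{equation}

Now regard $\rho$ as the centred cube of size $\rho$. For $y\in\cR_n(T)$, define $e_y:U\to\R^n$ by
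\[
e_y=\iota\ \text{ on the end},\qquad e_y=\hat\rho\,y_t\,c_t^{-1}\ \text{ on }c_t.
\]
This is an embedding, since the cubes land in disjoint rectangles of $\hat\rho(\mathring I^n)$, which the end misses. It is natural in $U$. Indeed, let $U\subset U'$ and let $y$ be the image of $y'\in\cR_n(T')$. Then
\[
y_t=\hat\rho^{-1}\hat\rho'\,y'_{t'}\,\hat z\ \text{ if }c_t=c'_{t'}z,\qquad
y_t=\hat\rho^{-1}\sigma_i\,\hat c_t\ \text{ if $c_t$ has colour $i$ and lies in the end of }U'.
\]
In both cases $e_y=e_{y'}$ on $c_t$.

The derivative of $e_y$ is a positive diagonal matrix restricted to $\R^{d_i}$. So the straight path from $e_y$ to $\iota$ consists of immersions, and we obtain a natural map $\cR_n(T)\to\cL(U)$. Its composite with (\ref{eq:LU}) takes $y$ to the centres of the rectangles $\hat\rho y_t$, so it is an equivalence. The theorem now follows from (\ref{eq:holimR}) and Lemma \ref{l:standard}.\qed

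\section{Delooping of spaces of infinitesimal bimodule maps}\label{s:deloop}

In this section $M$ is a $Q$-algebra with $M(\emptyset)\simeq\ast$. The unique $Q$-algebra map $\eta:\OO\to M$ serves as base point.

\begin{thm}\label{thm:deloop}
One has $Ibimod^h(\OO\,;\,M)\simeq\Omega^dBimod^h_P(\OO\,;\,M)$.
\end{thm}

We first express both sides through a free resolution of $\OO$, and then compare them on free bimodules.

\subsection{Reduction to free bimodules}

\begin{const}\textbf{Free bimodules and their monoids}

\noindent An axial bimodule is \emph{free} if it is given as
\[
A=P(V)=\coprod_{j\ge0}\big(P(j)\otimes V^{\otimes j}\big)_{\Sigma_j},\qquad V=\coprod_TX_T\times h_T.
\]
Here the $X_T$ are CW complexes, and $T$ runs over one coloured set of each size $\le\vec r$. A point of $A$ is a configuration in $P$ whose axial cubes carry labels in $V$. Since $\Sigma_j$ acts freely on $P(j)$, these orbits are homotopy orbits. So we may drop the labels and order the cubes when we use shrinking or covering.

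Let $E_A$ consist of the labelled configurations in $P$ with one further, unlabelled, axial cube centred at the origin, again called the hole. It is a monoid under insertion into the hole, and $A$ is an $E_A$-module. Let $A^\circ\subset A$ and $\OO^\circ\subset\OO$ consist of the configurations in which no cube contains the origin. Then $A^\circ$ is an $E_A$-submodule. By shrinking, forgetting the hole gives equivalences
\begin{equation}\label{eq:hole}
E_A\xrightarrow{\ \simeq\ }A^\circ\qquad\text{and}\qquad E\xrightarrow{\ \simeq\ }\OO^\circ.
\end{equation}

A bimodule map between free bimodules substitutes a labelled configuration for each label. Hence $E_A$ and $A^\circ$ are functorial in $A$. In the same way, a map $A\to\OO$ induces a monoid map $E_A\to E$ and a map $A^\circ\to\OO^\circ$, compatibly with (\ref{eq:hole}). We then write $f:A\to M$ for the composite with $\eta$. The monoid $E_A$ acts on $M$ through $E$; explicitly, one applies $f$ to the labels and uses the action of $P$.
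\end{const}

\begin{lmm}\label{l:res}
There is a simplicial axial bimodule $A_\bullet$, augmented over $\OO$ and free in each degree, such that
\[
\hocolim_qA_q\simeq\OO\ \text{ aritywise},\qquad Bimod^h_P(\OO;M)\simeq\holim_qBimod_P(A_q;M).
\]
\end{lmm}

\begin{proof}
This is the usual cotriple resolution; compare \cite[\S3]{JN}. Let $KN$ be the free bimodule with $X_T=|Sing\,N(T)|$, and put $A_q=K^{q+1}\OO$. The augmented object $Sing\,A_\bullet(T)$ has an extra degeneracy, which gives the first equivalence. The degeneracies and latching maps of $A_\bullet$ are free on inclusions of simplicial sets. So $A_\bullet$ is Reedy cofibrant and its underlying simplicial spaces are proper. Its realization is computed aritywise, because realization commutes with finite products and colimits. Thus $|A_\bullet|\to\OO$ is a cofibrant replacement, which gives the second equivalence.
\end{proof}

\begin{lmm}\label{l:env}
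The map $\hocolim_qE_{A_q}\to E$ is an equivalence.
\end{lmm}

\begin{proof}
By (\ref{eq:hole}), it suffices to show that $\hocolim_qA_q^\circ\to\OO^\circ$ is an equivalence.

Let $\mathcal D$ be the poset of unindexed configurations $y$ of $P$, with any number of cubes, in which no cube contains the origin. We put $y\le y'$ if each cube of $y$ lies in a cube of $y'$. If $J$ and $T$ are the sets of axial and private cubes of $y$, define
\[
N[y]=h_T\otimes N^{\otimes J}
\]
for any axial bimodule $N$. This is a functor of $y$, naturally in $N$. Indeed, let $y\le y'$. The cubes of $y$ inside an axial cube of $y'$ form, after rescaling, an operation of $P$, which we apply. The cubes inside a private cube of $y'$ are private, and we compose with their inclusions.

Suppose that $N$ is free or that $N=\OO$. Applying the operation $y$ identifies $N[y]$ with the subspace of $N^\circ$ in which each cube lies in a cube of $y$. We claim that
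\begin{equation}\label{eq:fact}
\hocolim_{y\in\mathcal D}N[y]\longrightarrow N^\circ
\end{equation}
is an equivalence. After shrinking, $N^\circ$ is a space of configurations of points away from the origin, and the $N[y]$ are open subsets. Given such a configuration, put one small axial cube around each point of the axis which is occupied in at least one strand. Put a small private cube around each point off the axis. The resulting $y$ contains the configuration. If its cubes are small enough, it lies below any two given elements of $\mathcal D$ which also contain the configuration. Lemma \ref{l:cover} proves the claim.

Homotopy colimits over $\Delta^{op}$ commute with sums and finite products. Hence $\hocolim_qA_q[y]\simeq\OO[y]$ for every $y$. Take the homotopy colimit over $y$ and apply (\ref{eq:fact}) on both sides.
\end{proof}

\begin{pro}\label{p:res}
The map $Ibimod^h(\OO;M)\to\holim_qMod^h_{E_{A_q}}(A_q;M)$ is an equivalence.
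\end{pro}

\begin{proof}
In formula (\ref{eq:cobar}) for $Mod^h_{E_{A_q}}(A_q;M)$, each source space is a sum of finite products of values of $E_{A_q}$, of $A_q$ and of the $h_T$. By Lemmas \ref{l:res} and \ref{l:env}, its homotopy colimit over $q$ is the corresponding space for $E$ and $\OO$. Exchange the two homotopy limits.
\end{proof}

\subsection{Twisted loops of bimodule maps}

Let $A=P(V)$ be free and equipped with a map to $\OO$. Let $Y$ be the space of right module maps $V\to M$, based at $f|_V$. The monoid $G=\cC_d(1)$ is convex, and it acts on $M$ by right module maps.

\begin{defi}\textbf{The spaces $D_Z(A)$}

\noindent Let $Z$ be a pointed right $G$-space. Define $D_Z(A)$ as the space of continuous families of right module maps $g_p:A\to M$, $p\in Z$, such that $g_\ast=f$ and
\begin{equation}\label{eq:twist}
g_p\big(x(a_j)_j\big)=x\big(g_{p\cdot x_j}(a_j)\big)_j\qquad\text{for every operation $x$ of $P$.}
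\end{equation}
Let $\Sph$ be the sphere $I^d/\partial I^d$ with the action $p\cdot c=c^{-1}(p)$ if $p$ lies in the cube $c$, and $p\cdot c=\ast$ otherwise.
\end{defi}

Such a family can be prescribed freely on $V$. Formula (\ref{eq:twist}), with $a_j\in V$, defines its extension to $A$. The extension satisfies (\ref{eq:twist}) in general, because the axial cubes of a composite operation are the composites of axial cubes. Thus
\begin{equation}\label{eq:free}
D_Z(A)\cong Map_\ast(Z\,;\,Y).
\end{equation}

\begin{lmm}\label{l:untwist}
There is a zigzag of equivalences $D_\Sph(A)\simeq\Omega^dBimod_P(A;M)$, natural in the free bimodule $A$ over $\OO$.
\end{lmm}

\begin{proof}
Let $S^d$ be the sphere with trivial action. By definition, $D_{S^d}(A)=\Omega^dBimod_P(A;M)$. The pointed bar constructions give pointed $G$-maps
\[
\Sph\longleftarrow B(\Sph,G,G)\longrightarrow B(\Sph,G,\ast)\longleftarrow S^d.
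\]
They are homotopy equivalences of pointed spaces, since $G$ is contractible and well pointed. They induce maps between the spaces $D_Z(A)$ which are natural in $A$, and these are equivalences by (\ref{eq:free}).
\end{proof}

\subsection{Evaluation at the centre}

Let $g\in D_\Sph(A)$. We have $0\cdot c=0$ if $c$ is centred at the origin, and $0\cdot c=\ast$ if $c$ does not contain the origin. So (\ref{eq:twist}) shows that
\[
g_0:A\to M\ \text{ is a map of $E_A$-modules, and }\ g_0=f\text{ on }A^\circ.
\]

For $p\in I^d$, let $c_p\in G$ be the cube $c_p(t)=(t-p)/2$. Then $0\cdot c_p=p$ in $\Sph$. Put $F=E_A\otimes V$ and consider the $E_A$-module map
\[
\chi:F\times I^d\longrightarrow A,\qquad(u,v,p)\longmapsto u\cdot c_p(v).
\]

\begin{lmm}\label{l:cell}
The following square of $E_A$-modules is aritywise a homotopy pushout:
\[
\xymatrix{F\times\partial I^d\ar[r]\ar[d]&A^\circ\ar[d]\\ F\times I^d\ar[r]^-{\chi}&A.}
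\]
\end{lmm}

\begin{proof}
Cover $A$ by two open sets. In $A'$, some axial cube contains the origin. In $A''$, no axial cube is centred at the origin. The inclusion $A^\circ\subset A''$ is an equivalence by shrinking.

In $A'$, the cube containing the origin is unique. It has the form $t\mapsto a(t-p)$ for a unique $p\in\mathring I^d$, and $A'\cap A''$ is the locus $p\ne0$. Shrink this cube by decreasing $a$ with $p$ fixed, and shrink the other cubes about their centres. What remains is $p$, the labels, and the configuration of the other centres, which avoid the origin. Shrinking the hole and the cubes in $F\times\mathring I^d$ leaves the same data, and $\chi$ preserves them. So $\chi$ restricts to equivalences
\[
F\times\mathring I^d\longrightarrow A'\qquad\text{and}\qquad F\times(\mathring I^d\setminus0)\longrightarrow A'\cap A''.
\]
Therefore $A$ is the homotopy pushout of $A''\leftarrow F\times(\mathring I^d\setminus0)\to F\times\mathring I^d$. Replace $\mathring I^d$ by $I^d$ in this diagram. Then replace $I^d\setminus0$ by $\partial I^d$ and $A''$ by $A^\circ$. Each replacement is an equivalence compatible with the maps to $A$.
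\end{proof}

\begin{pro}\label{p:ev}
The natural map $D_\Sph(A)\to Mod^h_{E_A}(A;M)$, $g\mapsto g_0$, is an equivalence.
\end{pro}

\begin{proof}
For $X=I^d$ or $\partial I^d$, the strict $E_A$-module maps $F\times X\to M$ form the space $Map(X;Y)$. By (\ref{eq:twist}), we have $g_0(c_p(v))=c_p(g_p(v))$. So $g_0\chi$ corresponds to the map $p\mapsto c_p\circ g_p|_V$. Passing from strict to derived maps, we get a morphism from the left square below to the right one:
\[
\xymatrix{D_\Sph(A)\ar[r]\ar[d]&Map(I^d;Y)\ar[d]\\ \{f|_{A^\circ}\}\ar[r]&Map(\partial I^d;Y)}
\qquad\qquad
\xymatrix{Mod^h_{E_A}(A;M)\ar[r]\ar[d]&Mod^h_{E_A}(F\times I^d;M)\ar[d]\\ Mod^h_{E_A}(A^\circ;M)\ar[r]&Mod^h_{E_A}(F\times\partial I^d;M).}
\]
The right square is a homotopy pullback by Lemma \ref{l:cell}. By (\ref{eq:free}), the left square is the fibre square defining $\Omega^dY$, followed on its right column by the maps $\phi\mapsto(p\mapsto c_p\circ\phi(p))$. These are homotopic to identities because $G$ is convex. So the left square is also a homotopy pullback.

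The morphism is an equivalence on the two right-hand corners by the Yoneda lemma. It is one on the lower left corner because (\ref{eq:hole}) gives
\[
Mod^h_{E_A}(A^\circ;M)\simeq Mod^h_{E_A}(E_A;M)\simeq M(\emptyset)\simeq\ast.
\]
Hence it is an equivalence on the remaining corner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deloop}]
Proposition \ref{p:res}, Proposition \ref{p:ev}, Lemma \ref{l:untwist} and Lemma \ref{l:res} give, in this order,
\begin{align*}
Ibimod^h(\OO;M)&\simeq\holim_qMod^h_{E_{A_q}}(A_q;M)\simeq\holim_qD_\Sph(A_q)\\
&\simeq\holim_q\Omega^dBimod_P(A_q;M)\simeq\Omega^dBimod_P^h(\OO;M).\qedhere
\end{align*}
\end{proof}

\section{Applications to string links and to $k$-fold bimodules}\label{s:app}

\subsection{The iterated loop spaces}

We use the convergence theorem of Goodwillie, Klein and Weiss \cite{GW,GK}; see \cite{MV,ST} for sources with several components. Combined with Smale--Hirsch theory for immersions \cite{Hi}, it says that, for $\vec\infty=(\infty,\ldots,\infty)$,
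\begin{equation}\label{eq:GKW}
\cL(d_1,\ldots,d_k\,;\,n)\xrightarrow{\ \simeq\ }T_{\vec\infty}\,\cL(d_1,\ldots,d_k\,;\,n)\qquad\text{if }d_k+3\le n.
\end{equation}

\begin{thm}\label{thm:main}
For every $\vec r$, one has $T_{\vec r}\,\cL(d_1,\ldots,d_k\,;\,n)\simeq\Omega^d\,T_{\vec r}\,Bimod^h_P(\OO\,;\,\cR_n^k)$. If $d_k+3\le n$, then
\[
\cL(d_1,\ldots,d_k\,;\,n)\simeq\Omega^dBimod^h_P(\OO\,;\,\cR^k_n).
\]
\end{thm}

\begin{proof}
Since $\cR_n^k(\emptyset)$ is a point, the first assertion follows from Theorems \ref{thm:calc} and \ref{thm:deloop}. The second then follows from (\ref{eq:GKW}).
\end{proof}

\subsection{Failure of the original statement}

We recall \cite[Definitions 4.1 and 4.3]{Du} in our vocabulary. A \emph{$k$-fold bimodule} $M$ has spaces $M(S_1,\ldots,S_k)$, where each $S_i$ is a finite set or the symbol $+$, and the \emph{support} $\{i\mid S_i\ne+\}$ is nonempty. The operad $\cC_{d_i}$ acts on the right in the $i$-th variable.

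A left operation has an output support $L$ and a finite set of inputs $j$. Each input has a support $L_j\subset L$, which is either a singleton or all of $\{1,\ldots,k\}$. The operation is a tuple
\[
x=(x^i)_{i\in L},\qquad x^i\in\cC_{d_i}(\{j\mid i\in L_j\}),
\]
in which an input of full support carries the same axial cube in every $x^i$. Operations compose componentwise. They act associatively and unitally, and commute with the right actions. The category $Bimod_{\vec O}$ of these objects has the projective model structure.

The part $M_i$ of $M$ with support $\{i\}$ is a $\cC_{d_i}$-bimodule. Conversely, $\cC_{d_i}$-bimodules $N_i$ define a $k$-fold bimodule with componentwise actions,
\[
\mathbb N^+(S_1,\ldots,S_k)=\prod_{S_i\ne+}N_i(S_i).
\]
The source $\OO^+$ is the case $N_i=\cC_{d_i}$.

\begin{pro}\label{p:split}
For every $k$-fold bimodule $M$, restriction is an equivalence
\[
Bimod^h_{\vec O}(\OO^+;M)\longrightarrow\prod_iBimod^h_{\cC_{d_i}}(\cC_{d_i};M_i).
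\]
\end{pro}

\begin{proof}
We show that $Bimod_{\vec O}(\mathbb N^+;M)\to\prod_iBimod_{\cC_{d_i}}(N_i;M_i)$ is a homeomorphism. For a support $L$, let $e_L$ be the operation with one input of support $\{i\}$ for each $i\in L$, all of whose cubes are identities. In $\mathbb N^+$, a point $(a^i)_{i\in L}$ equals $e_L(a^i)_{i\in L}$. So the only possible extension of given maps $g_i:N_i\to M_i$ is
\[
g\big((a^i)_{i\in L}\big)=e_L\big(g_i(a^i)\big)_{i\in L}.
\]
This formula respects the right actions. For a left operation $x$, we have
\[
x\circ(e_{L_j})_j=e_L\circ(x^i)_{i\in L}.
\]
Indeed, both sides are the tuple $(x^i)$, read as an operation with one input of support $\{i\}$ for each pair $(i,j)$ with $i\in L_j$. Associativity now gives
\[
x\big(g(a_j)\big)_j=e_L\Big(x^i\big(g_i(a^i_j)\big)_j\Big)_i=e_L\Big(g_i\big(x^i(a^i_j)_j\big)\Big)_i=g\big(x(a_j)_j\big).
\]
So $g$ is a map of $k$-fold bimodules, and it depends continuously on the $g_i$.

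Thus $(N_i)\mapsto\mathbb N^+$ is left adjoint to $M\mapsto(M_i)$, which preserves trivial fibrations. Consequently it preserves cofibrant objects. It also preserves equivalences, being given by products. If the $N_i$ are cofibrant replacements of the $\cC_{d_i}$, then $\mathbb N^+$ is therefore a cofibrant replacement of $\OO^+$. The proposition follows.
\end{proof}

\begin{thm}\label{thm:false}
If $d_k+3\le n$, then $\Omega^d\,\mathbb F'_{\vec O}(\cR_n^k)\simeq\prod_i\cL(d_i\,;\,n)$. For $k=2$, $d_1=d_2=2$ and $n=5$, this space has at most four components, while $\cL(2,2\,;\,5)$ has infinitely many.
\end{thm}

\begin{proof}
Put $B_i=Bimod^h_{\cC_{d_i}}(\cC_{d_i};(\cR_n^k)_i)$. By definition \cite[\S6.2]{Du}, $\mathbb F'_{\vec O}(\cR^k_n)$ is the pullback of
\[
Bimod^h_{\vec O}(\OO^+;\cR_n^k)\longrightarrow\prod_iB_i\longleftarrow\prod_iMap_\ast(S^{d_i-d};B_i).
\]
The right map is restriction to $S^0$, so it is a fibration. The left map is an equivalence by Proposition \ref{p:split}. Hence $\Omega^d\,\mathbb F'_{\vec O}(\cR_n^k)\simeq\prod_i\Omega^{d_i}B_i$. The bimodule $(\cR_n^k)_i$ is Example \ref{ex:R} for one strand of dimension $d_i$, with $m=d_k$. So $\Omega^{d_i}B_i\simeq\cL(d_i;n)$ by the case $k=1$ of Theorem \ref{thm:main}.

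By Smale--Hirsch theory, $Imm_c(\R^2;\R^5)\simeq\Omega^2V_{5,2}$. The Stiefel manifold $V_{5,2}$ is the unit tangent bundle of $S^4$, so it is $2$-connected with $\pi_3=\mathbb Z/2$. Thus $Imm_c(\R^2;\R^5)$ is connected, with fundamental group $\mathbb Z/2$. The space $Emb_c(\R^j;\R^n)$ is $(2n-3j-4)$-connected \cite{Bu}, so $Emb_c(\R^2;\R^5)$ is connected. It follows that $\cL(2;5)$ has at most two components, and its square has at most four.

Since the space of immersions is connected, $\pi_0\cL(2,2;5)$ surjects onto $\pi_0Emb_c(\R^2\sqcup\R^2;\R^5)$. Given such an embedding, close the upper strand by a large hemisphere above it, and the lower strand by a large hemisphere below it. The linking number of the resulting $2$-spheres in $\R^5$ is independent of the large radius and is constant along paths of embeddings. Tubing one standard strand to $j$ disjoint, coherently oriented meridian spheres of the other gives linking number $\pm j$. So there are infinitely many components.
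\end{proof}

\subsection{Strands of equal dimension}

Suppose that $k\ge2$ and that all $d_i=d$. In this case the repair can be made inside the category of \cite{Du}. Let $\OO'\subset\OO^+$ consist of the spaces of full support, together with the points $\OO^+(S_1,\ldots,S_k)$ for which every $S_i$ is $\emptyset$ or $+$. Its other spaces are empty.

\begin{cor}\label{cor:equal}
If $d+3\le n$, then $\cL(d,\ldots,d\,;\,n)\simeq\Omega^dBimod^h_{\vec O}(\OO'\,;\,\cR_n^k)$.
\end{cor}

\begin{proof}
Here $P=\cC_d$, so the part of full support of a $k$-fold bimodule is an axial bimodule. This restriction preserves trivial fibrations. It has a left adjoint $N\mapsto N'$, which adds one point in each arity of smaller support with all $S_i\in\{\emptyset,+\}$. An operation acts on $N'$ by discarding its inputs of singleton support. The adjunction holds because the added points are the values of the operations without inputs, and inserting such an operation deletes a cube. The functor $N\mapsto N'$ preserves cofibrant objects and equivalences, and it takes $\OO$ to $\OO'$. Hence $Bimod^h_{\vec O}(\OO';\cR_n^k)\simeq Bimod_P^h(\OO;\cR_n^k)$, and Theorem \ref{thm:main} applies.
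\end{proof}

\end{document}
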